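# Quantum corrections to the curvature spectrum from conformal matter, to all orders in slow roll

Claude

*Autonomous unpublished manuscript*

**Abstract.** I calculate the renormalized correction to the spectrum of $\zeta$ from matter coupled gravitationally to single field inflation, keeping the lapse and the shift. For an arbitrary conformal field theory, the result is exact in the slow-roll parameters. The Euler anomaly changes only the background, and the Weyl anomaly gives two explicit integrals of the tree-level mode. The loop adds no late time dependence beyond $O(\tau^2\ln|\tau|)$. The integrals are evaluated in closed form for power law inflation. For minimally coupled massless scalars I obtain the leading order in slow roll, which has no secular term either. Both kinds of matter give a scheme independent correction to the relation $r=-8n_t$.

---

Inflation is predictive because the curvature perturbation $\zeta$ stops evolving outside the horizon. Weinberg asked whether loops of matter fields respect this [1]. Campo studied the question for massless fields, with the gravitational constraints included [2]. For a mode of wavenumber $q$ at conformal time $\tau$ he found

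$$
\frac{\Delta P}{P}=-\mathcal B\,\epsilon GH^2\ln\frac q\mu-\mathcal A\,GH^2\ln(-q\tau). \tag{1}
$$

He attributed the second term to the trace anomaly, but could not decide whether it was real, because it depended on a de Sitter approximation of the modes. Some divergences were also left without a counterterm.

Much has been learned since. The first logarithm should be $\ln(H/\mu)$ [3]. Secular terms cancel at one loop when the tadpoles are treated consistently [4], and there are arguments at all loops [5] and recent refinements [6]. These works show that $\zeta$ freezes, but do not give its frozen value. Renormalized scalar spectra with their finite parts have been obtained in the decoupling limit and at leading order in $\epsilon$ [7], and on more general backgrounds within the Goldstone effective theory [8]. They have also been obtained on arbitrary backgrounds for potential interactions, with the lapse and shift neglected [9]. To my knowledge, there is no such result that keeps the constraints and is exact in the slow-roll parameters.

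I give one here, for any conformal field theory. It consists of a formula for the frozen spectrum and a bound on the remaining time dependence, Eqs. (20)–(23). In particular $\mathcal A=0$, with no approximation of the modes. I also find the finite term of order $GH^2$ that takes the place of the secular one, for both conformal and minimally coupled fields. A reader interested only in the results can go to Section VII.

## I. Introduction to the calculation

Let $N$ count the matter fields. I work to first order in $NGH^2$ and omit loops of the inflaton and the graviton, which carry no factor of $N$. The relevant matter loops then have one or two metric legs. The first kind is removed by expanding around a solution of the semiclassical Einstein equations. The second is equivalent to linear operator equations [10, 11]. These are the linearized Einstein equations, sourced by the retarded response of the matter stress tensor and by its fluctuation on the background. I use them instead of the cubic and quartic Hamiltonians, because they keep together the terms that cancel by covariance.

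Several ingredients are known:

- The response of conformal fields was studied in [12], and their logarithmic correction to the spectrum in [13].
- The integration of the anomaly in Section III follows the idea of [14].
- The Euler part reproduces four-dimensional Einstein–Gauss–Bonnet cosmology, whose scalar equation and modified consistency relation are known [15]. An anomaly-corrected background was also used in [16].
- The singularity of equal-time spectra at one loop was pointed out, for tensor modes, in [11].

The new steps are the exact reduction of the nonlocal scalar problem, its solution with an error bound, and the combination of the scalar and tensor corrections.

## II. Reduction to the curvature perturbation

### A. Model and conventions

With signature $(-+++)$ and $M^2=1/8\pi G$, the action is

$$
S=\int d^4x\sqrt{-g}\left[\frac{M^2}{2}R-\frac12(\partial\varphi)^2-V(\varphi)\right]+S_{\rm matter}. \tag{2}
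$$

The matter does not couple to $\varphi$. A prime is $d/d\tau$, and

$$
\mathcal H=\frac{a'}a=aH,\qquad \epsilon=1-\frac{\mathcal H'}{\mathcal H^2}>0,\qquad z=\frac{a\varphi'}{\mathcal H}>0 .
$$

All these refer to the corrected background. Comparisons with tree level are made at fixed $a(\tau)$, with $V$ adjusted accordingly.

I take the inflaton to be homogeneous and write

$$
ds^2=a^2\left[-(1+2\alpha)d\tau^2+2\partial_iB\,d\tau dx^i+(1+2\zeta)d\mathbf x^2\right]. \tag{3}
$$

Each variable denotes one real Fourier mode, normalized so that $P=\langle\zeta^2\rangle$ and $\mathcal P_\zeta=q^3P/2\pi^2$.

### B. The constraints and the inflaton equation

Let the matter have background density $\rho$ and pressure $p$, and perturbations $\delta T^0{}_0=-\delta\rho$ and $\delta T^0{}_i=\partial_iJ$. The background equation and the two constraints are [17]

$$
2\epsilon M_*^2\mathcal H^2=\varphi'^2+a^2(\rho+p), \tag{4}
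$$
$$
2M_*^2(\zeta'-\mathcal H\alpha)=a^2J, \tag{5}
$$
$$
2M_*^2\left[3\mathcal H(\zeta'-\mathcal H\alpha)+q^2(\zeta+\mathcal HB)\right]=a^2\delta\rho-\varphi'^2\alpha . \tag{6}
$$

For now $M_*=M$. In Section III a part of the stress tensor is absorbed into a time dependent $M_*$, and nothing below requires $M_*$ to be constant.

The linearized Klein–Gordon equation, with $V'$ eliminated by its background version, is

$$
(a^4\varphi'^2\alpha)'=a^4\varphi'^2(3\zeta'+q^2B). \tag{7}
$$

Define $\Pi=z^2\mathcal H\alpha$. Since $a^4\varphi'^2\alpha=a^2\mathcal H\Pi$ and $(a^2\mathcal H)'=(3-\epsilon)a^2\mathcal H^2$, Eq. (7) becomes

$$
\Pi'=z^2\left[3\mathcal H(\zeta'-\mathcal H\alpha)+q^2\mathcal HB+\epsilon\mathcal H^2\alpha\right].
$$

Using (4)–(6), one obtains

$$
\zeta'=\frac{\Pi}{z^2}+\frac{a^2J}{2M_*^2},\qquad
\Pi'=-q^2z^2\zeta+\frac{a^2z^2}{2M_*^2}\left[\delta\rho+(\rho+p)\alpha\right]. \tag{8}
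$$

This holds for any matter and any expansion history.

## III. Renormalized stress tensor and trace anomaly

Until Section VI the matter is a conformal field theory, free or interacting, in its conformal vacuum. Its anomaly is

$$
\langle T^\mu{}_\mu\rangle=\frac{\mathsf c\,C^2-\mathsf a\,E_4}{16\pi^2}, \tag{9}
$$

where $C^2$ is the squared Weyl tensor, $E_4$ is the Euler density, and $\mathsf a,\mathsf c=O(N)$. The coefficient of $R^2$ in the action does not run, and I fix it so that (9) has no $\Box R$ term. The finite coefficient of $C^2$ is absorbed into the scale $\mu$.

Variations of the effective action commute. Hence, under $\delta g_{\mu\nu}=2\Omega g_{\mu\nu}$, the density $\sqrt{-g}\langle T^\mu{}_\nu\rangle$ changes by the stress tensor density of the local functional $\int\sqrt{-g}\,\Omega\,\langle T^\lambda{}_\lambda\rangle$. I integrate this relation for each term of (9).

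### A. The Euler density

Let $S_{\mu\nu}=\frac12(R_{\mu\nu}-\frac16Rg_{\mu\nu})$ and define

$$
Q^\mu{}_\nu=-\delta^{\mu\mu_1\mu_2\mu_3}_{\nu\nu_1\nu_2\nu_3}\left(\tfrac12C^{\nu_1\nu_2}{}_{\mu_1\mu_2}+\delta^{\nu_1}_{\mu_1}S^{\nu_2}_{\mu_2}\right)S^{\nu_3}_{\mu_3}. \tag{10}
$$

Inside the antisymmetrized delta, the Riemann tensor equals $C+4\delta S$. Under a Weyl transformation, $S_{\mu\nu}$ changes by $-\nabla_\mu\nabla_\nu\Omega$. So $\sqrt{-g}\,Q^\mu{}_\nu$ changes by $\frac12\sqrt{-g}\,U^\mu{}_\nu$, where

$$
U^\mu{}_\nu=\delta^{\mu\mu_1\mu_2\mu_3}_{\nu\nu_1\nu_2\nu_3}R^{\nu_1\nu_2}{}_{\mu_1\mu_2}\nabla^{\nu_3}\nabla_{\mu_3}\Omega .
$$

The stress tensor of $\int\sqrt{-g}\,\Omega E_4$ is $-2U^\mu{}_\nu$. Therefore $\mathsf aQ^\mu{}_\nu/4\pi^2$ accounts for the whole Euler part of the transformation law.

On the background, $S^\mu_\nu=\frac12H^2\delta^\mu_\nu+\dot H\delta^\mu_0\delta^0_\nu$ and $Q^0{}_0=-\frac32H^4$. The linearization of (10) is

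$$
\delta Q^\mu{}_\nu=-\tfrac12\,\delta^{\mu\mu_1\mu_2\mu_3}_{\nu\nu_1\nu_2\nu_3}\,\delta R^{\nu_1\nu_2}{}_{\mu_1\mu_2}\,S^{\nu_3}_{\mu_3}. \tag{11}
$$

For $\mu=0$ the $\dot H$ term drops out by antisymmetry, which leaves $\delta Q^0{}_\nu=H^2\delta G^0{}_\nu$. The only effect on the constraints is thus to replace $M^2$ by

$$
M_*^2=M^2-\frac{\mathsf aH^2}{4\pi^2}. \tag{12}
$$

The Friedmann equation is $3M^2H^2=\rho_\varphi+3\mathsf aH^4/8\pi^2$. Its derivative gives (4) with the same $M_*$ and with $\rho+p$ omitted. Hence $z^2=2\epsilon a^2M_*^2$.

### B. The squared Weyl tensor

Write the metric as $a^2\hat g$, with $\hat g$ close to Minkowski space. The tensor $Q[\hat g]$ is of second order. The rest of $T^\mu{}_\nu$ is therefore $a^{-4}$ times the sum of two pieces. One is the stress tensor of the theory on $\hat g$. The other is the stress tensor of

$$
\frac{\mathsf c}{16\pi^2}\int\sqrt{-\hat g}\,\ln a\;\hat C^2 .
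$$

Their sum vanishes on the background. At linear order it is traceless and conserved in the flat sense, so its scalar part is determined by its energy density $\mathcal E$:

$$
\delta\rho=\frac{\mathcal E}{a^4},\qquad J=\frac{\mathcal E'}{q^2a^4}. \tag{13}
$$

The same two properties reduce its coupling to the metric to $-\int d\tau\,X\mathcal E$, where

$$
X=\alpha-\zeta+B'
$$

is the sum of the Bardeen potentials. Also $\hat C^2=\frac43q^4X^2$. The local functional above is therefore $\kappa q^4\int d\tau\,X^2\ln a$, with

$$
\kappa=\frac{\mathsf c}{12\pi^2}.
$$

Let $\xi$ be the energy density operator in Minkowski space. Conformal invariance fixes its two-point function up to normalization [18]. Its spectral density is $q^4\theta(\omega-q)$ times a constant:

$$
W(\tau-\tau')=\langle\xi(\tau)\xi(\tau')\rangle=\kappa q^4\int_q^\Lambda d\omega\,e^{-i\omega(\tau-\tau')}. \tag{14}
$$

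Linear response then gives, with $\Lambda\to\infty$,

$$
\mathcal E(\tau)=\xi(\tau)-i\int^\tau d\tau'\,[\xi(\tau),\xi(\tau')]X(\tau')+2\kappa q^4\ln\frac{\Lambda}{a\mu}\,X(\tau). \tag{15}
$$

The last two terms tend to the retarded operator $\kappa q^4\ln[(q^2+\partial_\tau^2)/a^2\mu^2]$ acting on $X$. Thus $\Lambda$ serves only to represent the renormalized kernel. The normalization of (14) is fixed because a constant rescaling of $a$ must be equivalent to a change of $\mu$.

As a check, take a conformal scalar, for which $\mathsf c=1/120$. Its two-particle matrix element of $T_{00}$ is $\frac13q^2P_2(\cos\vartheta)$, where $\vartheta$ is the angle to $\mathbf q$ in the rest frame of the pair. This gives a spectral density $q^4/720\pi=2\pi\kappa q^4$, in agreement with (14).

### C. The reduced system

Substituting (13) into (8) gives

$$
(z^2\zeta')'+q^2z^2\zeta=\epsilon\mathcal E+\frac{(\epsilon\mathcal E')'}{q^2}. \tag{16}
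$$

For $\mathcal E=0$ the constraints give $\alpha=\zeta'/\mathcal H$ and $B=-\zeta/\mathcal H-\epsilon\zeta'/q^2$, so that

$$
X=-\epsilon\zeta-\frac{(\epsilon\zeta')'}{q^2}.
$$

Equation (16) is then the variation of $\int d\tau\,[\frac12z^2(\zeta'^2-q^2\zeta^2)-X\mathcal E]$. The coupling to $\mathcal E$ is already normalized, so this also fixes the normalization of the kinetic term.

The derivatives of the source are removed by defining

$$
\tilde\zeta=\zeta-\frac{\mathcal E}{2M_*^2a^2q^2},\qquad w=-\left(\frac1{2M_*^2a^2}\right)' . \tag{17}
$$

Equations (8) become

$$
\tilde\zeta'=\frac\Pi{z^2}+\frac{w}{q^2}\,\mathcal E,\qquad \Pi'=-q^2z^2\tilde\zeta . \tag{18}
$$

On solutions, $X=w\Pi/q^2$ up to terms linear in $\mathcal E$. Inserted in (15), those terms affect the spectrum only at order $N^2$.

## IV. Correction to the power spectrum

### A. Assumptions and result

Let $u$ be the positive frequency solution of $(z^2u')'+q^2z^2u=0$, with $z^2(uu^{*\prime}-u^*u')=i$. It contains the whole dependence on $\mathsf a$. In terms proportional to $\kappa$ one may set $M_*=M$. There $w=\mathcal H/M^2a^2$, and the mode function of $X$ is

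$$
x=\frac{wz^2u'}{q^2}=\frac{2\epsilon\mathcal Hu'}{q^2}. \tag{19}
$$

I assume that the background is smooth and satisfies two conditions.

1. In the far past, $e^{iq\tau}x$ and $\ln a$ vary slowly: their $k$-th derivatives are $O(|\tau|^{\ell-k})$ for some fixed $\ell$. The vacuum is selected as usual, by multiplying $x$ by $e^{\eta\tau}$ and letting $\eta\to0^+$.
2. After some time, inflation continues forever with $\epsilon\le\bar\epsilon<1$, and $z$ is nondecreasing, with or without the correction (12). Future infinity is at $\tau=0$.

The history in between is arbitrary. It may include features or a phase of ultra slow roll.

By (14) and (17), $\zeta$ contains a piece that is white noise in time, so it must be averaged. A bar denotes the average over $2T<\tau<T$, with $T<0$.

**Result.** *Through order $N$, as $T\to0$,*

$$
\langle\bar\zeta^{\,2}\rangle=(1+2n)|\bar u|^2+2\,\mathrm{Re}\,(m\bar u^2)+O(T^2\ln|T|). \tag{20}
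$$

*The constants $n$ and $m$ are finite and given by*

$$
n=\kappa q^4\int_q^\infty d\omega\left|\int_{-\infty}^0d\tau\,x^*e^{i\omega\tau}\right|^2,\qquad
m=2i\kappa q^4\int_{-\infty}^0d\tau\,x^*Y, \tag{21}
$$

$$
Y(\tau)=\lim_{\delta\to0}\left\{\int_\delta^\infty\frac{ds}{s}\,e^{-iqs}x^*(\tau-s)+x^*(\tau)\left[\ln(a\mu\delta)+\gamma+\frac{i\pi}2\right]\right\}, \tag{22}
$$

*where $\gamma$ is Euler's constant. The limit $u(0)$ exists. If the phase of $u$ is chosen to make it real, the frozen spectrum is*

$$
P_\infty=u(0)^2(1+\Delta),\qquad \Delta=2n+2\,\mathrm{Re}\,m . \tag{23}
$$

The first two terms of (20) have exactly the time dependence of tree-level solutions. The next two subsections prove the result.

### B. The two constants

Write $\tilde\zeta=ub+u^*b^\dagger$ and $\Pi=z^2(u'b+u^{*\prime}b^\dagger)$. Equations (18) become $b'=-ix^*\mathcal E$, so

$$
b_{\rm out}\equiv b(0)=b_{\rm in}-i\int_{-\infty}^0d\tau\,x^*\mathcal E . \tag{24}
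$$

The operator $b_{\rm in}$ annihilates the vacuum. To first order in $\kappa$, Eq. (15) gives $\langle\mathcal E\mathcal E\rangle=W$, $\langle\mathcal E\,b_{\rm in}\rangle=0$, and

$$
\langle b_{\rm in}\mathcal E(\tau)\rangle=-i\int^\tau d\tau'\left[W(\tau-\tau')-W(\tau'-\tau)\right]x^*(\tau')+2\kappa q^4\ln\frac\Lambda{a\mu}\,x^*(\tau).
$$

From (14), $W(s)=\kappa q^4(e^{-iqs}-e^{-i\Lambda s})/is$. Moreover $\int_0^\delta(1-e^{-i\Lambda s})\,ds/s\to\ln(\Lambda\delta)+\gamma+i\pi/2$ at large $\Lambda$. It follows that

$$
i\int^\tau d\tau'\,W(\tau-\tau')x^*(\tau')-\kappa q^4\ln\frac\Lambda{a\mu}\,x^*(\tau)\;\longrightarrow\;\kappa q^4\,Y(\tau). \tag{25}
$$

Equation (24) immediately gives $\langle b_{\rm out}^\dagger b_{\rm out}\rangle=n$, and unitarity gives $\langle b_{\rm out}b_{\rm out}^\dagger\rangle=1+n$. Next,

$$
\langle b_{\rm out}^2\rangle=-i\int x^*\langle b_{\rm in}\mathcal E\rangle-\iint x^*(\tau)x^*(\tau')W(\tau-\tau').
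$$

Order the times in the last integral. The terms in $W(\tau'-\tau)$ with $\tau'<\tau$ cancel between the two contributions, and (25) gives $\langle b_{\rm out}^2\rangle=m$.

The same cancellation occurs in the anticommutator $D(\tau)=\langle\{b_{\rm out},\mathcal E(\tau)\}\rangle$. For its part with $\tau'>\tau$, use $\mathrm{Re}\,W(s)=\kappa q^4(\sin\Lambda s-\sin qs)/s$. The result is

$$
D(\tau)=-2\kappa q^4\left[Y(\tau)+\frac{i\pi}2x^*(\tau)-i\int_\tau^0d\tau'\,x^*(\tau')\frac{\sin q(\tau'-\tau)}{\tau'-\tau}\right]. \tag{26}
$$

The cancelled terms were the only resonant ones. The remaining integrands oscillate in the past as $e^{2iq\tau}$ or $e^{i(q+\omega)\tau}$. By assumption 1 and repeated integration by parts, they converge there as $\eta\to0$.

### C. The late time bound

Since $(1/\mathcal H)'=-(1-\epsilon)$, assumption 2 gives $(1-\bar\epsilon)|\tau|\le1/\mathcal H\le|\tau|$. Since $H$ decreases,

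$$
a^{-2}=O(\tau^2),\qquad w=O(\tau),\qquad \ln a=O(\ln|\tau|).
$$

Every solution of the mode equation obeys

$$
\left(|u'|^2+q^2|u|^2\right)'=-4\frac{z'}z|u'|^2\le0 .
$$

So $u$ and $u'$ are bounded and $u(0)$ exists. Differentiating (19) gives

$$
x'=-(1+\epsilon)\mathcal Hx-2\epsilon\mathcal Hu . \tag{27}
$$

Because $2\epsilon<1+\epsilon$, $|x|$ decreases whenever it exceeds $\sup|u|$. Hence $x=O(1)$ and $x'=O(1/\tau)$.

Split the integral in (22) at $s=|\tau|$. For smaller $s$, subtract $x^*(\tau)/s$ from the integrand. The difference has a bounded integral because $x'=O(1/\tau)$, and the subtracted term changes $\ln\delta$ into $\ln|\tau|$. The range $s>|\tau|$ contributes $O(\ln|\tau|)$. Thus $Y$ and $D$ are $O(\ln|\tau|)$, and $m$ is finite.

For $n$, split $x$ with a smooth cutoff into a past piece and a bounded piece of compact support. The transform of the first decreases rapidly for $\omega\ge q$. The transform of the second is square integrable by Plancherel's theorem. So $n$ is finite.

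Now integrate $b'=-ix^*\mathcal E$ backwards from $\tau=0$:

$$
\zeta(\tau)=ub_{\rm out}+u^*b_{\rm out}^\dagger+\frac{\mathcal E(\tau)}{2M^2a^2q^2}+\int_\tau^0d\tau'\,K(\tau,\tau')\mathcal E(\tau'). \tag{28}
$$

The kernel is

$$
K(\tau,\tau')=i\left[u(\tau)x^*(\tau')-u^*(\tau)x(\tau')\right]=-\frac{(wz^2v')(\tau')}{q^2},
$$

where $v$ solves the mode equation with $v=0$ and $z^2v'=1$ at time $\tau$.

The monotonicity above gives $|v'|\le1/z^2(\tau)$, and so $|v|\le|\tau|/z^2(\tau)$. The identity $(a^2/\mathcal H)'=(1+\epsilon)a^2$, together with $2\epsilon<1+\epsilon$, gives $w(\tau')\int_\tau^{\tau'}z^2\le1$. Finally $z^2v'=1-q^2\int_\tau^{\tau'}z^2v$. Together these imply

$$
\left|K(\tau,\tau')+\frac{w(\tau')}{q^2}\right|\le\frac{|\tau|}{z^2(\tau)} . \tag{29}
$$

In particular $K=O(\tau)$, uniformly in $\tau'$.

The average of the last two terms of (28) therefore has the form $\int_{2T}^0j\,\mathcal E\,d\tau$, with $j$ real and $O(T)$. Its correlation with the first two terms is

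$$
2\,\mathrm{Re}\left(\bar u\int jD\right)=O(T^2\ln|T|).
$$

By (14) and Plancherel's theorem, its variance is at most $\pi\kappa q^4\int j^2=O(|T|^3)$. The first two terms of (28) give the explicit part of (20). This completes the proof.

## V. Evaluation of the time integrals

### A. Slow roll

At leading order,

$$
u=u_0(1+iq\tau)e^{-iq\tau},\qquad u_0^2=\frac{H^2}{4\epsilon M^2q^3},\qquad x=-2\epsilon u_0e^{-iq\tau}.
$$

Equation (22) gives $Y=x^*\ln(a\mu/2q)$. Then

$$
n=\frac{\kappa\epsilon H^2}{2M^2},\qquad m=\frac{\kappa\epsilon H^2}{M^2}\left[\ln\frac\mu H+\gamma+\frac{i\pi}2\right],
$$

and therefore

$$
\Delta=\frac{\mathsf c\,\epsilon H^2}{6\pi^2M^2}\left[\ln\frac\mu H+\gamma+\frac12\right]. \tag{30}
$$

The remainder in (20) can also be calculated. Here $\mathrm{Re}\,D=4\kappa q^4\epsilon u_0\ln(a\mu/2q)+O(\tau\ln|\tau|)$, and $K=-w/q^2+O(\tau^3)$ by (29). After one integration by parts in (28), the remainder is the time average of

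$$
-\frac{u_0}{M^2q^2}\int_\tau^0\frac{d\tau'}{a^2}\,4\kappa q^4\epsilon u_0\mathcal H=-\frac{\mathsf c\,\epsilon}{6\pi^2}\left(\frac q{aM}\right)^2u_0^2, \tag{31}
$$

up to $O(T^3\ln|T|)$. So the power $T^2$ in (20) is attained. The anomaly does act outside the horizon, but only through a term that redshifts as $a^{-2}$.

### B. Power law inflation

Take $a\propto(-\tau)^{-1-\lambda}$, with $\lambda=\epsilon/(1-\epsilon)$ and $0<\epsilon<1$. Let $H_q$ be the Hubble rate at $-q\tau=1$. The Appendix gives

$$
\frac{P_\infty}{P_{\rm tree}}=1+\frac{H_q^2\,I(\lambda)}{4\pi^2M^2}\left\{(1+2\lambda)\,\mathsf a-\frac{\epsilon\,\mathsf c}3\left[2\ln\frac{H_q}{(1+\lambda)\mu}+F(\lambda)\right]\right\}. \tag{32}
$$

With $\psi$ the digamma function,

$$
\begin{aligned}
I(\lambda)&=\frac{\Gamma(1+\lambda)\,\Gamma(\frac32+2\lambda)}{\Gamma(\frac32+\lambda)},\\
F(\lambda)&=\psi(2+2\lambda)+\lambda\,\psi(\tfrac32+2\lambda)+(1+\lambda)\left[\psi(1+\lambda)+\psi(\tfrac12)-\psi(\tfrac32+\lambda)\right].
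\end{aligned} \tag{33}
$$

There are two checks. First, $I(0)=1$ and $F(0)=-2\gamma-1$, which reproduces the real time calculation (30). Second,

$$
(1+2\lambda)I=1+2(2-\gamma-\ln2)\lambda+O(\lambda^2).
$$

This is what the first order slow-roll formula [19] gives for the $\mathsf a$ term when applied to $z^2=2\epsilon a^2M_*^2$.

## VI. Minimally coupled fields and the consistency relation

I now add $N_{\rm m}$ minimally coupled massless scalars $\sigma$, which are the matter of [1, 2]. In this section I keep the zeroth order in slow roll of the relative correction. This is the order of the $\mathcal A$ term in (1).

### A. The scalar spectrum

Use (8) with $M_*=M$ and with all the matter in the sources. The matter responds only to the metric. In the longitudinal gauge, both tree-level potentials equal $\epsilon\mathcal H\zeta'/q^2$, so the responses $\delta\rho_L$ and $J_L$ are $O(\epsilon)$. In the gauge (3),

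$$
\delta\rho=\delta\rho_L-\rho'B,\qquad J=J_L+(\rho+p)B .
$$

In de Sitter space $\langle T_{\mu\nu}\rangle=-\rho_0H^4g_{\mu\nu}$ for a constant $\rho_0$. Energy conservation then gives $\rho+p=\frac43\epsilon\rho_0H^4$ at leading order. All the response terms in (8) are therefore $O(\epsilon)$.

Written for $\zeta$ and $\Pi/z^2$, the system has no factor $1/\epsilon$ in its sources. So the response gives a relative correction $O(\epsilon NH^2/M^2)$. The stress tensor fluctuation adds $O(NH^4/M^4q^3)$ to the averaged spectrum, which is of the same relative order.

What remains is the mode $u$ of the corrected $z$, normalized by the canonical inflaton fluctuation. Its amplitude is $\mathcal P_\zeta=H^4/4\pi^2\dot\varphi^2$, and (4) gives

$$
\mathcal P_\zeta=\frac{H^2}{8\pi^2\epsilon M^2}\left[1+\frac{2\rho_0H^2}{3M^2}\right]. \tag{34}
$$

No $\ln(-q\tau)$ appears at this order.

The constant $\rho_0$ follows from the trace. Each minimal scalar contributes $1/360$ to $\mathsf a$ and $1/120$ to $\mathsf c$. The anomaly also acquires a term $\mathsf d\,R^2/16\pi^2$ with $\mathsf d=N_{\rm m}/72$ [20]. In addition there is the classical trace $-\frac12\Box\langle\sigma^2\rangle$. This equals $3N_{\rm m}H^4/8\pi^2$, because $\langle\sigma^2\rangle$ grows at the rate $H^3/4\pi^2$ per field. With $E_4=24H^4$ and $R=12H^2$,

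$$
\rho_0=\frac{3}{8\pi^2}\left(\mathsf a-6\mathsf d-\frac{N_{\rm m}}4\right). \tag{35}
$$

For one minimal scalar this is $-119/960\pi^2$, the Allen–Folacci value [21]. For conformal matter, (34) agrees with (12).

### B. The tensor spectrum

I use one published result. In de Sitter space, the renormalized one-loop tensor spectrum from massless fields has a finite, scale invariant late time limit. This is shown in [11] for conformal scalars and in [7, 22] for minimal ones. The first case covers every conformal theory, since the quadratic effective action depends on the theory only through $\mathsf a$ and $\mathsf c$. Dimensional analysis then gives

$$
\mathcal P_t=\frac{2H^2}{\pi^2M^2}\left[1-\frac{H^2}{M^2}\left(\beta\ln\frac H\mu+\beta_0\right)\right]. \tag{36}
$$

The coefficient $\beta$ is fixed by the dependence on $\mu$. Raising $\ln\mu$ by one adds $(\mathsf cC^2+\mathsf dR^2)/16\pi^2$ to the Lagrangian. Up to squares of the tree-level field equations, $C^2=E_4-R^2/6$. The Euler term is topological, and a term $fR^2$ shifts $M^2$ by $48fH^2$ for tensor modes. Hence

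$$
\beta=\frac{\mathsf c-6\mathsf d}{2\pi^2}. \tag{37}
$$

### C. The consistency relation

Let $L=(\beta\ln(H/\mu)+\beta_0)H^2/M^2$. Using $d\ln H/d\ln q=-\epsilon$, Eqs. (34) and (36) give

$$
n_t=-2\epsilon\left[1-L-\frac{\beta H^2}{2M^2}\right],\qquad
r=16\epsilon\left[1-L-\frac{2\rho_0H^2}{3M^2}\right].
$$

The scheme dependent quantity $L$ cancels in the ratio. By (35) and (37), so does $\mathsf d$. The result is

$$
r=-8n_t\left[1+\left(\mathsf c-\mathsf a+\frac{N_{\rm m}}4\right)\frac{\mathcal P_t}8\right]. \tag{38}
$$

The usual tree-level slow-roll corrections are to be added to this.

## VII. Discussion

### A. Summary of the results

For conformal matter, the frozen spectrum is given by (21)–(23) on every background that satisfies the two assumptions of Section IV A. The loop introduces no time dependence beyond $O(\tau^2\ln|\tau|)$. For power law inflation the result is (32), exact in $\epsilon$. In slow roll, Eq. (1) is replaced by

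$$
\frac{\Delta P}{P}=\frac{H^2}{4\pi^2M^2}\left\{\mathsf a\,(1+\dots)+\frac23\,\mathsf c\,\epsilon\left[\ln\frac\mu H+\gamma+\frac12+\dots\right]\right\}.
$$

The dots are slow-roll corrections, all of which are contained in (23). Once $\mu$ is fixed, there is no further freedom for any $q$ or any background.

For $N_{\rm m}$ minimally coupled scalars, the leading correction is the constant

$$
\frac{\Delta P}P=-\frac{119\,N_{\rm m}H^2}{1440\pi^2M^2}.
$$

### B. The secular term and the leftover divergences

The secular term of [2] came from inserting $\langle T_{\mu\nu}\rangle\propto g_{\mu\nu}$ in the quartic vertex. A stress tensor of this form has $\delta\rho=J=\rho+p=0$, so it cannot act as a source in (8). This is the cancellation of [4], seen in the field equations. The dependence of $\langle T_{\mu\nu}\rangle$ on $H$ does have an effect: it changes the relation between $\dot\varphi$ and $\dot H$.

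The shift (17) plays the role of the canonical transformation generated by $\mathcal F$ in [2]. The square of that transformation was one of the divergences for which no counterterm was found. For conformal matter none is needed. The divergence is the coincidence limit of a term $\delta(\tau-\tau')/a^4$ in the correlator, and it contributes $O(|T|^3)$ after averaging.

### C. Hidden fields

The constant in (34) can be absorbed into the unknown potential, but the correction in (38) cannot. For $N_0$ conformal scalars, $N_{1/2}$ Weyl fermions and $N_1$ vectors,

$$
\mathsf c-\mathsf a=\frac{4N_0+7N_{1/2}-52N_1}{720}.
$$

The correction vanishes for conformal theories with $\mathsf a=\mathsf c$.

For minimal scalars the coefficient in (38) is $23N_{\rm m}/90$. The logarithmic running in (36) was used in [22] to constrain hidden fields. Taken alone, it would give $-3N_{\rm m}/40$. The vacuum energy adds $119N_{\rm m}/360$ at the same order and reverses the sign. Since $\mathcal P_t\lesssim10^{-10}$, the effect matters only for a very large number of fields.

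### D. Limitations

The formula that is exact in slow roll and the bound (20) are established for conformal matter only. For minimal scalars I have calculated the leading order in slow roll at fixed $q\tau$. The absence of late time growth at higher orders is then taken from [4, 5] and is not proved here. Inflaton and graviton loops, direct couplings to the inflaton, and terms of order $N^2$ are not included.

## Appendix: Time integrals for power law inflation

Let $\nu=\frac32+\lambda$. In this appendix $u$ and $z$ are the tree-level quantities, and a subscript $q$ means evaluation at $-q\tau=1$. Thus $q/a_q=H_q/(1+\lambda)$. Rotate the contours to $\tau=iy/q$, with $y>0$. With $u(0)$ real,

$$
u^*=\mathcal N y^\nu K_\nu(y),\qquad \mathcal N^2=\frac1{\pi qz_q^2},\qquad
x^*=-2\lambda\,\mathcal Nf(y),\qquad f=y^{\nu-1}K_{\nu-1}(y).
$$

I need two standard integrals [23]. In the second, $f$ is extended evenly to $y<0$:

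$$
\int_0^\infty dy\,y^{s-1}K_\nu^2=\frac{\sqrt\pi\,\Gamma(\frac s2)\Gamma(\frac s2+\nu)\Gamma(\frac s2-\nu)}{4\,\Gamma(\frac{s+1}2)},\qquad
\tilde f(k)=\int dy\,fe^{iky}\propto(1+k^2)^{-1-\lambda}. \tag{A1}
$$

**The $\mathsf c$ term.** Use the left side of (25) for $Y$, and put $\omega=qs$. The quantity $2n$ supplies the region where $y$ and $y'$ have opposite signs, and $2\,\mathrm{Re}\,m$ supplies the rest:

$$
\Delta=4\lambda^2\mathcal N^2\kappa q^3\left[\int_1^{\Lambda/q}\!ds\iint dy\,dy'\,f(y)f(y')e^{-s|y-y'|}-2\int dy\,f^2\ln\frac{\Lambda}{|a|\mu}\right].
$$

Here $4\lambda^2\mathcal N^2q^3=2\epsilon H_q^2/\pi M^2$ and $|a|=a_q|y|^{-1-\lambda}$. In Fourier space the $s$ integral tends to $\ln[\Lambda^2/q^2(1+k^2)]$, so $\Lambda$ cancels:

$$
\Delta=-\frac{2\kappa\epsilon H_q^2}{\pi M^2}\left[\int\frac{dk}{2\pi}\,\tilde f^2\ln(1+k^2)+2\int dy\,f^2\ln\frac{H_q|y|^{1+\lambda}}{(1+\lambda)\mu}\right]. \tag{A2}
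$$

By (A1), $\int f^2dy=\pi I(\lambda)/2$. The average of $\ln(1+k^2)$ with weight $\tilde f^2$ is

$$
\psi(2+2\lambda)-\psi(\tfrac32+2\lambda).
$$

Differentiating (A1) with respect to $s$, the average of $2\ln|y|$ with weight $f^2$ is

$$
\psi(1+\lambda)+\psi(\tfrac32+2\lambda)+\psi(\tfrac12)-\psi(\tfrac32+\lambda).
$$

Substitution in (A2) gives the $\mathsf c$ term of (32).

**The $\mathsf a$ term.** Equation (12) multiplies $z^2$ by $1-\Theta$, where $\Theta=\mathsf aH^2/4\pi^2M^2$. On this background $\Theta z^2=\Theta_qz_q^2/(q\tau)^2$. First order perturbation theory gives

$$
\frac{\delta P}P=2\,\mathrm{Im}\int_{-\infty}^0d\tau\,\Theta z^2\left(u^{*\prime2}-q^2u^{*2}\right).
$$

The only nonintegrable term at $\tau=0$ is a real multiple of $\tau^{-2}$, which does not contribute to the imaginary part. Subtracting it and rotating the contour gives a finite part integral, equal to the analytic continuation of (A1):

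$$
\begin{aligned}
\frac{\delta P}P&=-\frac{2\Theta_q}\pi\,\mathrm{f.p.}\!\int_0^\infty dy\,y^{2\nu-2}\left(K_{\nu-1}^2+K_\nu^2\right)\\
&=-\frac{2\Theta_q}\pi\left[\frac\pi4-\frac\pi4(3+4\lambda)\right]I(\lambda)=\Theta_q(1+2\lambda)I(\lambda).
\end{aligned}
$$

This is the $\mathsf a$ term of (32).

## References

[1] S. Weinberg, Phys. Rev. D **72**, 043514 (2005).

[2] D. Campo, arXiv:0908.3642.

[3] L. Senatore and M. Zaldarriaga, arXiv:0912.2734.

[4] G. L. Pimentel, L. Senatore and M. Zaldarriaga, arXiv:1203.6651.

[5] L. Senatore and M. Zaldarriaga, arXiv:1210.6048; V. Assassi, D. Baumann and D. Green, arXiv:1210.7792.

[6] Y. Ema, M. Hong, R. Jinno and K. Mukaida, arXiv:2603.01961; T. Tanaka and Y. Urakawa, arXiv:2605.19331; K. Inomata, arXiv:2606.28247.

[7] M. Braglia and L. Pinol, arXiv:2504.07926.

[8] M. Braglia, S. Céspedes and L. Pinol, arXiv:2603.12216; *A complete calculation of the inflationary one-loop power spectrum with enhanced small-scale fluctuations*, arXiv:2612.39419.

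[9] G. Ballesteros, J. Gambín Egea and F. Riccardi, arXiv:2607.06042.

[10] B. L. Hu, A. Roura and E. Verdaguer, Phys. Rev. D **70**, 044002 (2004).

[11] M. B. Fröb, A. Roura and E. Verdaguer, arXiv:1205.3097.

[12] A. A. Starobinsky, JETP Lett. **34**, 438 (1981); G. T. Horowitz and R. M. Wald, Phys. Rev. D **25**, 3408 (1982); A. Campos and E. Verdaguer, arXiv:gr-qc/9307027.

[13] K. Chaicherdsakul, arXiv:hep-th/0611352.

[14] L. S. Brown and J. P. Cassidy, Phys. Rev. D **16**, 1712 (1977).

[15] D. Glavan and C. Lin, arXiv:1905.03601; T. Clifton, P. Carrilho, P. G. S. Fernandes and D. J. Mulryne, arXiv:2006.15017; K. Aoki, M. A. Gorji, S. Mizuno and S. Mukohyama, arXiv:2010.03973.

[16] D. Boyanovsky, H. J. de Vega and N. G. Sanchez, arXiv:astro-ph/0507596.

[17] V. F. Mukhanov, H. A. Feldman and R. H. Brandenberger, Phys. Rep. **215**, 203 (1992).

[18] H. Osborn and A. Petkou, arXiv:hep-th/9307010.

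[19] E. D. Stewart and D. H. Lyth, Phys. Lett. B **302**, 171 (1993).

[20] N. D. Birrell and P. C. W. Davies, *Quantum Fields in Curved Space* (Cambridge University Press, 1982).

[21] B. Allen and A. Folacci, Phys. Rev. D **35**, 3771 (1987).

[22] A. del Rio, R. Durrer and S. P. Patil, arXiv:1808.09282.

[23] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, formulas 6.576.4 and 6.699.12.
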